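\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\mypara}[1]{\smallskip\noindent{\textbf{\sffamily #1}\ }}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\HD}{\textsc{$\cH$-Deletion}}
\newcommand{\PFD}{\textsc{Planar $\cF$-Deletion}}
\newcommand{\TWD}{\textsc{Treewidth-$\eta$ Deletion}}
\newcommand{\nka}{$\mathsf{NP}\subseteq\mathsf{coNP/poly}$}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{redrule}{Reduction Rule}

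\title{A Uniform Approximate Kernelization Scheme\\ for Deletion to Classes of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider \PFD: for a fixed finite family $\cF$ that contains a planar graph, delete at most $k$ vertices from a given graph so that no member of $\cF$ remains as a minor. This problem has a polynomial kernel, but unless \nka\ the degree of the polynomial must grow with $\cF$, already for \TWD. Sharma and W{\l}odarczyk removed this dependence at the price of an approximation factor of $2$. Below factor $2$, they needed several adaptive calls to an oracle in place of a single kernel.

We prove that for every $\eps>0$, \PFD\ has a time-efficient $(1+\eps)$-approximate kernel with $\cO(k^{\lfloor 1/\eps\rfloor+1})$ vertices and edges, where only the hidden constant depends on $\cF$. In particular, the kernel is linear for every factor above $2$. The result holds for vertex deletion to every hereditary CMSO-definable class of bounded treewidth.
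\end{abstract}

\section{Introduction}

A kernelization is a polynomial-time algorithm that shrinks an instance of a parameterized problem to an equivalent one whose size depends only on the parameter $k$. The theory of kernelization~\cite{FLSZ19} asks which problems have kernels of polynomial size and how small the degree of the polynomial can be. Both questions often have negative answers. The approximate kernels of Lokshtanov et al.~\cite{LPRS17} offer a way around them. An $\alpha$-approximate kernel only has to guarantee that a $\beta$-approximate solution of the small instance can be turned into an $\alpha\beta$-approximate solution of the original one. A family of such kernels of polynomial size, one for each $\alpha>1$, is a \emph{polynomial-size approximate kernelization scheme} (PSAKS).

Much of the work in this framework concerns problems that have no polynomial kernel at all, such as deletion problems in which the solution must be connected~\cite{LPRS17,Ram19,Ram21}. Eiben, Majumdar and Ramanujan~\cite{EMR22} gave a PSAKS for \textsc{Connected $\eta$-Treedepth Deletion} that rests on the following idea. They decompose the graph so that every small solution contains all but a few neighbors of each component. If such a neighborhood is large, then \emph{forcing} all of it into the solution costs only a small fraction of the optimum. After this step every component has a small boundary and can be reduced.

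We apply this idea to a different obstacle. Here a polynomial kernel exists, but its degree is provably large. Let $\cH$ be a graph class.

\medskip
\noindent\fbox{\begin{minipage}{.96\textwidth}
\HD\\
\textbf{Input:} An undirected graph $G$ and an integer $k$.\\
\textbf{Parameter:} $k$\\
\textbf{Question:} Is there a set $S\subseteq V(G)$ with $|S|\le k$ and $G-S\in\cH$?
\end{minipage}}
\medskip

When $\cH$ is defined by a finite family $\cF$ of forbidden minors that includes a planar graph, the problem is called \PFD. By the grid minor theorem~\cite{RS86}, such a class has bounded treewidth. Special cases are \textsc{Vertex Cover}, \textsc{Feedback Vertex Set} and \TWD. A kernel is called \emph{uniform} if the exponent of $k$ in its size does not depend on the target class. The present state of the subject is as follows.

\begin{itemize}
\item Fomin et al.~\cite{FLMS12} gave an exact kernel for \PFD\ with an exponent that depends on $\cF$. Giannopoulou et al.~\cite{GJLS17} proved that for \TWD\ the exponent must be $\Omega(\eta)$ unless \nka. Exact uniform kernels exist in special cases, such as treedepth~\cite{GJLS17} and families of connected graphs that include some $K_{2,s}$~\cite{LS24}.

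\item Sharma and W{\l}odarczyk~\cite{SW26} gave a uniform $2$-approximate kernel for \TWD\ with $\cO(k^5)$ vertices and size $\cO(k^6)$. For general $\cF$ they obtain a compression, whose output is an instance of another problem. They reach the factor $1+\eps$ only by a \emph{protocol} in the sense of~\cite{FLLSTZ23}. It calls an oracle adaptively in up to $r+1$ rounds, on instances of size $\cO(k^6+k^{3r+1})$, where $r=1+\lceil\log_{1+\eps}(1/\eps)\rceil$.
\end{itemize}

This leaves open whether a uniform kernel can achieve any factor below $2$, even for \TWD. More ambitiously: ``Does \PFD\ have a PSAKS whose exponent depends on $\eps$ alone?'' We show that it does, and that closure under minors is not needed.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $\cH$ be a nonempty hereditary CMSO-definable class of graphs of bounded treewidth. For every fixed $\eps>0$, \HD\ has a deterministic time-efficient $(1+\eps)$-approximate kernel with $\cO(k^{\lfloor 1/\eps\rfloor+1})$ vertices and edges. The hidden constant depends only on $\cH$ and $\eps$.
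\end{restatable}

Theorem~\ref{thm:main} covers every \PFD\ problem, including those with disconnected forbidden minors, and its output is an instance of the same problem. It also covers deletion of topological minors when one of the forbidden graphs is planar and subcubic. The kernel is quadratic for every factor above $3/2$ and linear for every factor above $2$. It therefore improves on the kernel of~\cite{SW26} in both factor and size. It also replaces their protocol by a single call with a smaller exponent.

The forcing rule of~\cite{EMR22}, which has a counterpart in~\cite{SW26}, bounds the \emph{size} of each neighborhood. The \emph{number} of distinct neighborhoods can still be $k^{\Omega(\eta)}$, and a single small neighborhood gives no reason to force anything. Our main new step is to force vertices on the evidence of many small sets that pairwise share at most one vertex. A solution may miss any one of these sets, but on average it contains nearly all but one vertex of each. The accounting is in the spirit of the local ratio method~\cite{BE85}. The other ingredients adapt known tools: bottom-up marking of a tree decomposition~\cite{Kim16}, protrusion replacement~\cite{Meta16}, and the ``dichotomy property'' that~\cite{SW26} introduced for disconnected minors.

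\section{Preliminaries}

\mypara{Sets and Graphs:}
Graphs are finite, simple and undirected, and $[r]=\{1,\dots,r\}$. For a vertex set $C$, we write $N(C)$ and $N[C]$ for its open and closed neighborhoods. The disjoint union of graphs $A$ and $B$ is $A+B$, and $jA$ is the disjoint union of $j$ copies of $A$. A class is \emph{hereditary} if it is closed under induced subgraphs. A nonempty hereditary class contains the graph with no vertices.

\mypara{Treewidth:}
A tree decomposition $(T,\chi)$ of $G$ assigns a bag $\chi(x)\subseteq V(G)$ to each node $x$ of a tree $T$. The two ends of each edge share a bag, and the bags containing any given vertex form a nonempty subtree. The bags meeting a connected vertex set then also form a subtree. The width is the largest bag size minus one, and the treewidth of $G$ is the least possible width. Treewidth does not increase under taking minors, and an $n$-vertex graph of treewidth at most $\eta$ has at most $\eta n$ edges. For fixed $\eta$, a decomposition of such a graph of width at most $\eta$ can be found in linear time~\cite{Bod96}. We always take it to be rooted, with $\cO(n)$ nodes and at most two children per node. An \emph{$\eta$-modulator} of $G$ is a set $S$ such that $G-S$ has treewidth at most $\eta$.

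\begin{proposition}[\cite{GLLMW19}]\label{prop:apx}
For every $\eta\ge2$ there are a constant $c\ge 1$ and a deterministic algorithm that, in time $f(\eta)n^{\cO(1)}$, finds an $\eta$-modulator $X$ of a given $n$-vertex graph such that $|X|\le c|S|$ for every $\eta$-modulator $S$.
\end{proposition}

\begin{proposition}[{\cite[Lemmas 9.26--9.28]{FLSZ19}}]\label{prop:lca}
Let $M$ be a set of nodes of a rooted tree $T$, and let $\overline M\supseteq M$ be its closure under least common ancestors. Then $|\overline M|\le2|M|$, and each component of $T-\overline M$ has at most two neighbors in $\overline M$.
\end{proposition}

\mypara{Logic and types:}
CMSO is monadic second-order logic with quantification over vertex and edge sets and with predicates for cardinality modulo fixed integers. A \emph{$t$-boundaried graph} is a graph in which some vertices carry distinct labels from $[t]$. If $A$ and $B$ use the same labels, then $A\oplus B$ is obtained from $A+B$ by identifying equally labeled vertices and merging parallel edges. Given a class $\cH$, we say that $A$ and $A'$ have the same \emph{type} if they use the same labels and
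\[
A\oplus B\in\cH\iff A'\oplus B\in\cH
\]
for every $B$ with these labels. This applies in particular to unlabeled graphs, where $\oplus$ is the disjoint union.

\begin{proposition}[\cite{Cou90}; see also \cite{Meta16,CE12}]\label{prop:types}
If $\cH$ is CMSO-definable, then for each $t$ there are finitely many types of $t$-boundaried graphs. Each type is defined by a CMSO formula whose free variables stand for the labeled vertices.
\end{proposition}

\begin{proposition}[\cite{ALS91,BPT92,Cou90}]\label{prop:courcelle}
Fix a CMSO formula $\psi(R,x_1,\dots,x_s)$ and an integer $w$. Given a graph of treewidth at most $w$ and vertices $v_1,\dots,v_s$, one can in linear time find a smallest vertex set $R$ satisfying $\psi(R,v_1,\dots,v_s)$, or decide that there is none.
\end{proposition}

\mypara{Approximate kernels:}
A \emph{solution} for $G$ is a set $S\subseteq V(G)$ with $G-S\in\cH$, and $\opt(G)$ is the least size of a solution. As in~\cite{LPRS17}, values are capped at $k+1$. Thus $\val(G,k,S)=\min\{|S|,k+1\}$ if $S$ is a solution, $\val(G,k,S)=\infty$ otherwise, and $\OPT(G,k)=\min\{\opt(G),k+1\}$.

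\begin{definition}[\cite{LPRS17}]\label{def:kernel}
An \emph{$\alpha$-approximate kernel} for \HD\ consists of two polynomial-time algorithms. The \emph{reduction algorithm} maps $(G,k)$ to an instance $(G',k')$ whose size is bounded by a function of $k$. The \emph{solution-lifting algorithm} receives both instances and a set $S'\subseteq V(G')$. It returns $S\subseteq V(G)$ such that, for every real $\beta\ge1$,
\[
\val(G',k',S')\le\beta\cdot\OPT(G',k')\quad\Longrightarrow\quad\val(G,k,S)\le\alpha\beta\cdot\OPT(G,k).
\]
A family of such kernels is \emph{time-efficient} if the exponent of the running times does not depend on $\alpha$.
\end{definition}

This is the usual inequality between approximation ratios, written so that it also makes sense when an optimum is zero.

\section{Approximate kernel for \HD}

Fix $\cH$ and $\eps$ as in Theorem~\ref{thm:main}, and let $\eta\ge2$ bound the treewidth of the graphs in $\cH$. Every solution is then an $\eta$-modulator. Set
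\[
p=\lfloor1/\eps\rfloor+1,\qquad \delta=\tfrac14\left(\eps-\tfrac1p\right)>0 .
\]
Hidden constants may depend on $\cH$ and $\eps$, and finite tables that depend only on these two are built into the algorithms. The exponent of every polynomial running time below is an absolute constant. Let $(G,k)$ be the input, and let $X$ and $c$ be given by Proposition~\ref{prop:apx}. We assume $X\neq\emptyset$ for now. Small $X$ is treated separately in the final proof.

\paragraph{Overview of the Algorithm.}
The reduction has three phases. The first two use the same forcing rule (Section~\ref{sec:forcing}) with different parameters.

\begin{itemize}
\item \textbf{Phase 1:} We extend $X$ to a set $Y$ of size $\cO(|X|)$ and force a set $F_1$ into the solution. Afterwards each component of $G-Y$ has a constant number of neighbors outside $F_1$. This loses $2\delta$ in the factor (Section~\ref{sec:size}).

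\item \textbf{Phase 2:} We force a second set $F_2$. Afterwards the neighborhood of all but $\cO(|Y|)$ components is contained in the vertices close to at most $p$ ``seeds'' in an auxiliary graph of bounded degree. Hence only $\cO(|Y|^p)$ different neighborhoods remain. This loses $1/p+\delta$, and it is the step that makes the kernel uniform (Section~\ref{sec:number}).

\item \textbf{Phase 3:} We group the components by neighborhood and refine the groups until no solution gains much from deleting many vertices in one group. Each group is then replaced by a graph of constant size. This loses only an additive constant (Sections~\ref{sec:light} and~\ref{sec:replace}).
\end{itemize}

\subsection{Forcing Vertices by Counting Links}\label{sec:forcing}

Let $U\subseteq V(G)$. A \emph{link} on $U$ is a pair $(C,K)$ with $C\subseteq V(G)\setminus U$ and $K\subseteq U$ of one of two kinds. Either $G[C]$ is nonempty and connected and $K\subseteq N(C)$, or $C=\emptyset$ and $K$ consists of two adjacent vertices.

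\begin{definition}\label{def:system}
Let $q\ge2$ and $D\ge1$ be integers. A \emph{$(q,D)$-system} on $U$ is a list of links $(C_1,Q_1),\dots,(C_\ell,Q_\ell)$ on $U$ such that
\begin{itemize}
\item $|Q_i|=q$ for all $i$,
\item $C_i\cap C_j=\emptyset$ and $|Q_i\cap Q_j|\le1$ for all $i\ne j$, and
\item every vertex lies in at most $D$ of the sets $Q_i$.
\end{itemize}
A vertex is \emph{full} if it lies in exactly $D$ of the sets $Q_i$. The \emph{shadow} of the system is the graph $\Gamma$ on $U$ in which two vertices are adjacent if some $Q_i$ contains both.
\end{definition}

A system has at most $D|U|$ links, and its shadow has maximum degree at most $D(q-1)$. The full vertices are the ones we will force. The next lemma bounds the cost of doing so.

\begin{lemma}\label{lem:forcing}
Let $F$ be the set of full vertices of a $(q,D)$-system on $U$. Then every $\eta$-modulator $S$ of $G$ satisfies
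\[
|F\setminus S|\le\frac{|S|}{q-1}+\frac{2(\eta|U|+q|S|)}{D}.
\]
\end{lemma}

\begin{proof}
Put $a_i=|Q_i\setminus S|$, $a=\sum_{i=1}^{\ell}a_i$ and $e=\eta|U|+q|S|$.

\begin{claim}
$a\le\ell+e$.
\end{claim}

\begin{proof}
Call $i$ \emph{intact} if $C_i\cap S=\emptyset$. For each intact $i$ with $a_i\ge1$, choose $u_i\in Q_i\setminus S$ and contract $C_i$ into $u_i$, doing nothing if $C_i=\emptyset$. Then delete all remaining vertices outside $U\setminus S$. The sets $C_i$ are pairwise disjoint and avoid $U$, so the result is a minor of $G-S$ with vertex set $U\setminus S$. It therefore has at most $\eta|U|$ edges.

In this minor, $u_i$ is adjacent to the other $a_i-1$ vertices of $Q_i\setminus S$. These edges have both ends in $Q_i$, so different indices give different edges. Hence the sum of $a_i-1$ over the intact indices is at most $\eta|U|$. At most $|S|$ indices are not intact, and each has $a_i-1\le q$. Altogether $a-\ell\le e$.
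\end{proof}

Each vertex of $S$ lies in at most $D$ of the sets $Q_i$, so
\[
q\ell=a+\sum_{i}|Q_i\cap S|\le a+D|S|.
\]
By the claim, $qa\le q\ell+qe\le a+D|S|+qe$. Since $q/(q-1)\le2$, this gives
\[
a\le\frac{D|S|}{q-1}+2e .
\]
Every vertex of $F\setminus S$ contributes exactly $D$ to $a$, so $D|F\setminus S|\le a$. The lemma follows.
\end{proof}

We build systems from the empty list by \emph{offering} links to the following rule. The rule does not change $G$.

\begin{redrule}\label{rule:offer}
Let a $(q,D)$-system with shadow $\Gamma$ and set $F$ of full vertices be given. Let $(C,K)$ be a link such that $C$ is disjoint from all $C_i$. Greedily compute an inclusion-wise maximal independent set $L$ of $\Gamma[K\setminus F]$. If $|L|\ge q$, \emph{accept} the link: append $(C,Q)$ to the system, for some $Q\subseteq L$ of size $q$. Otherwise \emph{reject} the link.
\end{redrule}

An accepted set $Q$ contains no full vertex. It is independent in $\Gamma$, so it shares at most one vertex with each $Q_i$. If $C=\emptyset$, then acceptance implies $Q=K$. Hence the list remains a $(q,D)$-system. As links are added, $F$ and $\Gamma$ only grow, and so the maximality of $L$ yields the following.

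\begin{observation}\label{obs:reject}
If $(C,K)$ is rejected, then there is a set $L\subseteq K$ with $|L|\le q-1$ such that $K\setminus F\subseteq N_\Gamma[L]$ at all later times. Moreover, $|N_\Gamma[L]|\le(q-1)(D(q-1)+1)\le q^2D$.
\end{observation}

\subsection{Bounding the Size of the Neighborhoods}\label{sec:size}

Define the constants
\[
q_1=\lceil1/\delta\rceil+1,\quad D_1=\left\lceil\frac{2(\eta c+q_1)}{\delta}\right\rceil,\quad c_1=1+2(\eta+1)D_1,\quad b=q_1^2D_1+2(\eta+1).
\]

\begin{lemma}\label{lem:size}
In polynomial time one can compute sets $F_1\subseteq X\subseteq Y\subseteq V(G)$ such that:
\begin{enumerate}
\item $|Y|\le c_1|X|$;
\item $|F_1\setminus S|\le2\delta|S|$ for every $\eta$-modulator $S$ of $G$;
\item $|N(C)\setminus F_1|\le b$ for every component $C$ of $G-Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a tree decomposition $(T,\chi)$ of $G-X$ of width at most $\eta$. Let $V_x$ be the union of the bags of $x$ and its descendants. We build a $(q_1,D_1)$-system on $X$ together with a set $M$ of nodes, both initially empty.

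Visit each node after all its descendants. At node $x$, go through the components $C$ of
\[
G\Bigl[V_x\setminus\bigcup_{y\in M}V_y\Bigr]
\]
and offer $(C,N(C)\cap X)$ to Reduction Rule~\ref{rule:offer}. As soon as one link is accepted, add $x$ to $M$ and move to the next node. All previously accepted sets lie in $\bigcup_{y\in M}V_y$, so the rule is always applicable. At the end, let $F_1$ be the set of full vertices, let $Z=\bigcup_{x\in\overline M}\chi(x)$, and let $Y=X\cup Z$.

The size of $M$ equals the number of links in the system, which is at most $D_1|X|$. Proposition~\ref{prop:lca} now gives Property~1. Property~2 follows from Lemma~\ref{lem:forcing}, the bound $|X|\le c|S|$, and the choice of $q_1$ and $D_1$.

For Property~3, let $C$ be a component of $G-Y$. The nodes whose bags meet $C$ form a subtree $T_C$ that avoids $\overline M$. Let $x$ be its top node, so that $C\subseteq V_x$. Suppose that $C$ meets $V_y$ for some $y\in M$. Then $T_C$ contains a descendant of $y$ but not $y$ itself. So $T_C$ lies below $y$, and $y$ was visited after $x$. It follows that $C$ is contained in one of the components $C'$ considered at $x$. Since $x\notin M$, the link of $C'$ was rejected. By Observation~\ref{obs:reject}, $C$ has at most $q_1^2D_1$ neighbors in $X\setminus F_1$.

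Let $T'$ be the component of $T-\overline M$ that contains $T_C$. A neighbor of $C$ in $Z$ appears in a bag of $T'$ and in a bag of $\overline M$. It therefore appears in the bag of one of the at most two neighbors of $T'$. So $C$ has at most $2(\eta+1)$ neighbors in $Z$.
\end{proof}

\subsection{Bounding the Number of Neighborhoods}\label{sec:number}

We use the following form of protrusion decomposition.

\begin{definition}
A \emph{$t$-decomposition} of a graph consists of a partition of its vertex set into a \emph{core} $W$ and possibly empty \emph{pieces} $P_1,\dots,P_m$, together with \emph{boundaries} $B_1,\dots,B_m$ such that $N(P_i)\subseteq B_i\subseteq W$ and $|B_i|\le t$.
\end{definition}

\begin{lemma}\label{lem:number}
In polynomial time one can compute a set $F\subseteq V(G)$ and a $b$-decomposition of $G-F$ such that:
\begin{enumerate}
\item $|F\setminus S|\le(1/p+3\delta)|S|$ for every $\eta$-modulator $S$ of $G$;
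\item the core has $\cO(|X|)$ vertices and induces $\cO(|X|^p)$ edges;
\item there are $\cO(|X|^p)$ pieces, each nonempty and of treewidth at most $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $F_1$ and $Y$ from Lemma~\ref{lem:size}, and set $D_2=\lceil2(\eta cc_1+p+1)/\delta\rceil$. We build a new $(p+1,D_2)$-system on $Y$, still in the graph $G$. Offer $(C,N(C))$ for every component $C$ of $G-Y$, and offer $(\emptyset,\{u,v\})$ for every edge $uv$ of $G[Y]$. Let $\Gamma$ be the final shadow, let $F_2$ be the set of full vertices, and let $F=F_1\cup F_2\subseteq Y$.

Let $S$ be an $\eta$-modulator. Since $|Y|\le cc_1|S|$, Lemma~\ref{lem:forcing} gives $|F_2\setminus S|\le(1/p+\delta)|S|$. Together with Lemma~\ref{lem:size}, this proves Property~1.

The core is $Y\setminus F$. Two components $C,C'$ of $G-Y$ belong to the same piece if $N(C)\setminus F=N(C')\setminus F$, and this common set is the boundary of the piece. Boundaries have size at most $b$ by Lemma~\ref{lem:size}. Pieces avoid $X$, so they have treewidth at most $\eta$.

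We now count the boundaries. At most $D_2|Y|$ components were accepted. For a rejected component $C$, Observation~\ref{obs:reject} gives a set $L\subseteq Y$ with $|L|\le p$ and $N(C)\setminus F\subseteq N_\Gamma[L]$. There are at most $(|Y|+1)^p$ choices of $L$, and $|N_\Gamma[L]|\le(p+1)^2D_2$ for each. The number of pieces is therefore at most
\[
D_2|Y|+2^{(p+1)^2D_2}\,(|Y|+1)^p=\cO(|X|^p).
\]

It remains to count the edges in the core. For $p\ge2$, the bound $|Y|^2$ suffices. For $p=1$, let $uv$ be such an edge. If its link was accepted, then $uv\in E(\Gamma)$. If it was rejected, then Observation~\ref{obs:reject} applies with $|L|\le1$ and neither end is full, so again $uv\in E(\Gamma)$. Since $\Gamma$ has maximum degree at most $D_2$, there are $\cO(|X|)$ such edges.
\end{proof}

\begin{redrule}\label{rule:delete}
Delete the set $F$ of Lemma~\ref{lem:number}, and call the resulting graph $G_1$.
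\end{redrule}

\begin{lemma}\label{lem:delete}
We have $\opt(G_1)\le\opt(G)$ and $|F|+\opt(G_1)\le(1+1/p+3\delta)\opt(G)$. If $S_1$ is a solution for $G_1$, then $S_1\cup F$ is a solution for $G$.
\end{lemma}

\begin{proof}
Let $S$ be an optimal solution for $G$. As $\cH$ is hereditary, $S\setminus F$ is a solution for $G_1$, which gives the first inequality. The second follows from $|F|+|S\setminus F|=|S|+|F\setminus S|$ and Lemma~\ref{lem:number}. The last statement holds because $G-(S_1\cup F)=G_1-S_1$.
\end{proof}

\subsection{Solutions that Use Each Piece Sparingly}\label{sec:light}

Suppose that a solution deletes many vertices from one piece. We would like to delete the boundary of that piece instead, much as in the passage to nice solutions in~\cite{EMR22}. This leaves the piece behind as a separate part of the graph, which may be forbidden if $\cH$ is not closed under disjoint union. It becomes harmless when many other pieces look the same. This is the idea behind the dichotomy property of~\cite{SW26}, and we carry it out with types in place of minors.

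Let $\nu$ be the number of types of unlabeled graphs, and let $t=b+3(\eta+1)$. The type of a piece is the type of the unlabeled graph that it induces.

\begin{lemma}\label{lem:absorb}
Let $A_0,\dots,A_\nu$ be unlabeled graphs of the same type, and let $B$ be any graph. If $B+A_1+\dots+A_\nu\in\cH$, then $B+A_0+A_1+\dots+A_\nu\in\cH$.
\end{lemma}

\begin{proof}
Exchanging a summand for one of the same type does not affect membership in $\cH$. So we may assume that all $A_i$ equal one graph $A$. Among the $\nu+1$ graphs $0A,1A,\dots,\nu A$, two have the same type, say $iA$ and $jA$ with $i<j$. Exchanging $iA$ for $jA$ in $B+\nu A$ shows that $B+(\nu+j-i)A\in\cH$. This graph has $B+(\nu+1)A$ as an induced subgraph.
\end{proof}

A $t$-decomposition is \emph{rich} if every type that occurs among its pieces occurs at least $k+\nu$ times. A solution is \emph{light} if it contains at most $t$ vertices of each piece.

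\begin{lemma}\label{lem:light}
Suppose that we are given a graph $\widehat G$ with a rich $t$-decomposition, the types of the pieces, and a solution $S$ for $\widehat G$ with $|S|\le k$. Then we can compute a light solution of size at most $|S|+t\nu^2$ in polynomial time.
\end{lemma}

\begin{proof}
Call a piece \emph{heavy} if it contains more than $t$ vertices of $S$, and let $P^*$ be the union of the heavy pieces. At most $k$ pieces meet $S$. So for every type that occurs, we can choose $\nu$ pieces of that type that are disjoint from $S$. Let $B^*$ be the union of the boundaries of the heavy pieces and the chosen pieces, and put
\[
\widetilde S=(S\setminus P^*)\cup B^*.
\]
The boundary of a heavy piece is smaller than the part of $S$ in that piece, and at most $\nu^2$ pieces were chosen. Hence $|\widetilde S|\le|S|+t\nu^2$. The set $B^*$ lies in the core, so $\widetilde S$ has at most $t$ vertices in each piece.

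By heredity, $\widehat G-(S\cup P^*\cup B^*)\in\cH$. Each chosen piece is present in this graph and has no neighbors in the rest of it. Put the heavy pieces back one at a time. Their boundaries have been deleted, so each step adds a disjoint summand. By Lemma~\ref{lem:absorb}, applied with the $\nu$ chosen pieces of the same type, the graph stays in $\cH$. The final graph is $\widehat G-\widetilde S$.
\end{proof}

We next show that a rich decomposition of about the same size can be found.

\begin{lemma}\label{lem:rich}
Suppose that $G_1$ is given with a $b$-decomposition that has $m$ pieces, each nonempty and of treewidth at most $\eta$. In polynomial time one can compute a rich $t$-decomposition of $G_1$ with $\cO(m+k)$ pieces, each of treewidth at most $\eta$. Its core contains the old core and has only $\cO(m+k)$ additional vertices and edges.
\end{lemma}

\begin{proof}
Take a tree decomposition of width at most $\eta$ of each old piece, and let $T$ be the resulting rooted forest. For a set $J$ of nodes that induces a subtree, let $\inn(J)$ be the set of vertices of the old pieces that appear only in bags of $J$.

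\begin{claim}\label{cl:boundary}
If at most three edges of $T$ leave $J$, then $|N(\inn(J))|\le t$. If $J$ and $J'$ are disjoint, then $\inn(J)$ and $\inn(J')$ are disjoint and non-adjacent.
\end{claim}

\begin{proof}
The set $\inn(J)$ lies in one old piece, so it has at most $b$ neighbors in the old core. Any other neighbor appears both in a bag of $J$ and in a bag outside $J$. It therefore appears in the bag at the outer end of an edge leaving $J$. This gives at most $3(\eta+1)$ further neighbors. The second statement holds because every vertex of an old piece lies in a bag, and adjacent such vertices share a bag.
\end{proof}

We visit each node of $T$ after its descendants, and we declare some nodes \emph{closed} and some closed nodes \emph{recorded}. When $x$ is visited, let $J_x$ consist of $x$ and the sets $J_y$ of its non-closed children $y$. Let $d(x)$ be the number of nodes outside $J_x$ whose parent is in $J_x$; all these nodes are closed. Compute the type $\sigma(x)$ of $G_1[\inn(J_x)]$ by Propositions~\ref{prop:types} and~\ref{prop:courcelle}, and proceed as follows.
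\begin{itemize}
\item If fewer than $k+\nu$ nodes $y$ with $\sigma(y)=\sigma(x)$ have been recorded, then record and close $x$.
\item Otherwise, close $x$ if and only if $x$ is a root or $d(x)\ge2$.
\end{itemize}
A non-closed node $y$ has $d(y)\le1$, so each child of $x$ contributes at most $1$ to $d(x)$. Hence $d(x)\le2$, and at most three edges leave $J_x$. The sets $J_x$ of the closed nodes partition $V(T)$.

\begin{claim}\label{cl:closed}
At most $2(m+\nu(k+\nu))$ nodes are closed.
\end{claim}

\begin{proof}
At most $m+\nu(k+\nu)$ nodes are roots or recorded. Contract $J_x$ for every closed $x$. In the resulting rooted forest, every closed node that is neither a root nor recorded has two children. There are no more such nodes than leaves, and every leaf is a root or recorded.
\end{proof}

Call a type \emph{common} if $k+\nu$ nodes of that type have been recorded at the end. If $y$ is not recorded, then $\sigma(y)$ is common. For each closed node $x$, \emph{select} $J_x$ if $\sigma(x)$ is common. Otherwise select $J_y$ for each non-closed child $y$ of $x$.

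The new pieces are the sets $\inn(J)$ for the selected sets $J$, their boundaries are their neighborhoods, and all other vertices form the new core. The selected sets are pairwise disjoint, so this is a $t$-decomposition by Claim~\ref{cl:boundary}. Every new piece has a common type. For each common type, the sets $J_x$ of its $k+\nu$ recorded nodes are all selected. The decomposition is therefore rich. By Claim~\ref{cl:closed}, it has $\cO(m+k)$ pieces.

Consider a vertex of an old piece that appears in no bag of a closed node. Its bags form a subtree of non-closed nodes. This subtree lies in $J_y$ for a non-closed child $y$ of some closed node, and hence in a selected set. So the vertex belongs to a new piece. Consequently every vertex added to the core lies in the bag of a closed node, and there are $\cO(m+k)$ of them. They induce a graph of treewidth at most $\eta$, and each has at most $b$ neighbors in the old core. Thus they add $\cO(m+k)$ edges.
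\end{proof}

\subsection{Replacing the Pieces}\label{sec:replace}

Let $P_1,\dots,P_r$ and $B_1,\dots,B_r$ be the pieces and boundaries of $G_1$ given by Lemma~\ref{lem:rich}. Let $A_i$ be the graph on $P_i\cup B_i$ formed by the edges of $G_1$ that have an end in $P_i$. Label the vertices of $B_i$ by $1,\dots,|B_i|$. The treewidth of $A_i$ is at most $\eta+t$.

Consider a $t$-boundaried graph $A$ whose labeled vertices are pairwise non-adjacent. Its \emph{profile} is the set of all triples $(I,j,\tau)$ with the following properties: $I$ is a set of labels of $A$, $0\le j\le t$, and a boundaried graph of type $\tau$ can be obtained from $A$ by deleting the vertices with labels in $I$ and exactly $j$ unlabeled vertices. The profile determines the label set of $A$.

There are finitely many profiles. For each of them we fix one such graph with that profile as its \emph{representative}, so representatives have constant size. For fixed $(I,j,\tau)$, the condition on the set of $j$ deleted vertices is expressible in CMSO by Proposition~\ref{prop:types}. By Proposition~\ref{prop:courcelle}, we can thus compute the profile of each $A_i$ in linear time, along with a witnessing set for each of its triples.

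\begin{redrule}\label{rule:replace}
For each $i\in[r]$, delete $P_i$ and attach a new copy $A_i'$ of the representative of the profile of $A_i$, identifying its labeled vertices with those of $B_i$. Call the resulting graph $G'$.
\end{redrule}

Let $P_i'$ be the set of unlabeled vertices of $A_i'$. The sets $P_i'$, with the same core and boundaries as before, form a $t$-decomposition of $G'$. The triple with $j=0$ in which $I$ contains all labels shows that $P_i'$ and $P_i$ have the same type. Hence this decomposition is also rich.

\begin{lemma}\label{lem:transfer}
A light solution for either of $G_1$ and $G'$ can be turned in polynomial time into a light solution of the same size for the other.
\end{lemma}

\begin{proof}
We exchange one piece at a time. Let $\widehat G$ be the current graph, in which $P_i$ is about to be exchanged for $P_i'$, and let $S$ be a light solution for it. Put $R=S\cap P_i$, so that $|R|\le t$. Let $E=\widehat G-(S\cup P_i)$, where the vertices of $B_i\setminus S$ keep their labels. Then
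\[
\widehat G-S=\bigl(A_i-(S\cap B_i)-R\bigr)\oplus E .
\]
As $A_i$ and $A_i'$ have the same profile, we can find $R'\subseteq P_i'$ with $|R'|=|R|$ such that $A_i'-(S\cap B_i)-R'$ has the same type as $A_i-(S\cap B_i)-R$. Gluing it to $E$ therefore gives a graph in $\cH$. So $(S\setminus R)\cup R'$ is a light solution after the exchange. The other direction is symmetric.
\end{proof}

Set $c_0=t\nu^2$. Lemmas~\ref{lem:light} and~\ref{lem:transfer} together give the following.

\begin{lemma}\label{lem:replace}
If $\opt(G_1)\le k$, then $\opt(G')\le\opt(G_1)+c_0$. From a solution $S'$ for $G'$ with $|S'|\le k$, one can compute in polynomial time a solution for $G_1$ of size at most $|S'|+c_0$.
\end{lemma}

We can now assemble the kernel.

\mainthm*

\begin{proof}
The constants $p$, $\delta$, $c$ and $c_0$ are as above.

\medskip\noindent
\textbf{Reduction Algorithm:} Compute $X$ by Proposition~\ref{prop:apx}, and recall that $|X|\le c\cdot\opt(G)$. In the following two \emph{trivial cases}, output the graph with no vertices and the parameter $0$.
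\begin{itemize}
\item If $|X|\le2cc_0/\delta$, then $G$ has constant treewidth, and Proposition~\ref{prop:courcelle} finds an optimal solution.
\item If $|X|>ck$, then $\opt(G)>k$, and the solution $V(G)$ has value $k+1=\OPT(G,k)$.
\end{itemize}
Otherwise we have $1\le|X|\le ck$ and
\begin{equation}\label{eq:large}
2c_0\le\delta\cdot\opt(G).
\end{equation}
Compute $F$ and a decomposition by Lemma~\ref{lem:number}, and apply Reduction Rule~\ref{rule:delete}. Refine the decomposition by Lemma~\ref{lem:rich}, apply Reduction Rule~\ref{rule:replace}, and output $(G',k)$.

By Lemmas~\ref{lem:number} and~\ref{lem:rich}, the core of $G'$ has $\cO(k^p)$ vertices and edges, and there are $\cO(k^p)$ pieces. Each piece adds a constant number of vertices and edges. This proves the size bound.

\medskip\noindent
\textbf{Solution-lifting Algorithm:} Rerun the reduction algorithm. In the trivial cases, return the solution described there, which has optimal value. Otherwise, let $S'$ be the given set. If $S'$ is a solution for $G'$ with $|S'|\le k$, obtain a solution $S_1$ for $G_1$ from Lemma~\ref{lem:replace} and return $S=S_1\cup F$. If not, return $S=V(G)$. Whether $S'$ is a solution can be tested in polynomial time, by checking that $G'-S'$ has treewidth at most $\eta$ and then using Proposition~\ref{prop:courcelle}. In all cases $S$ is a solution for $G$.

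To verify Definition~\ref{def:kernel} outside the trivial cases, suppose that $\val(G',k,S')\le\beta\cdot\OPT(G',k)$ for some $\beta\ge1$. In particular, $S'$ is a solution. If $\opt(G)>k$, then every solution for $G$ has optimal value and we are done. So assume that $\OPT(G,k)=\opt(G)\le k$. Then $\opt(G_1)\le k$ by Lemma~\ref{lem:delete}, and Lemma~\ref{lem:replace} gives
\begin{equation}\label{eq:val}
\val(G',k,S')\le\beta\cdot\opt(G')\le\beta\,(\opt(G_1)+c_0).
\end{equation}

\begin{description}
\item[Case 1:] $|S'|\le k$. Using Lemma~\ref{lem:replace}, then~\eqref{eq:val}, and then Lemma~\ref{lem:delete} with~\eqref{eq:large}, we get
\begin{align*}
\val(G,k,S)&\le|F|+|S'|+c_0\le\beta\,\bigl(|F|+\opt(G_1)+2c_0\bigr)\\
&\le\beta\,(1+1/p+4\delta)\,\opt(G)=\beta(1+\eps)\,\OPT(G,k).
\end{align*}
\item[Case 2:] $|S'|>k$. By~\eqref{eq:val}, Lemma~\ref{lem:delete} and~\eqref{eq:large},
\[
\val(G,k,S)\le k+1=\val(G',k,S')\le\beta\,(\opt(G)+c_0)\le\beta(1+\eps)\,\OPT(G,k).
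\]
\end{description}

No step enumerates the $p$-subsets of $Y$. They appear only in the analysis, and Reduction Rule~\ref{rule:offer} is greedy. Both algorithms are deterministic and run in time $f(\cH,\eps)(n+k)^{\cO(1)}$ with an absolute exponent, where $n=|V(G)|$. The kernel is therefore time-efficient.
\end{proof}

\section{Conclusions}

For vertex deletion to hereditary CMSO-definable classes of bounded treewidth, an arbitrarily small loss in accuracy makes the degree of the kernel independent of the class. In particular, the lower bound of~\cite{GJLS17} for \TWD\ does not extend to any fixed approximation factor above $1$. We close with three questions.

\begin{enumerate}
\item Can the exponent be made independent of $\eps$ as well? We prove no lower bound for kernels, but a better choice of forced vertices will not reduce the number of neighborhoods. To see this, take independent sets $U_0,\dots,U_p$ of size $s$. For each tuple in $U_0\times\dots\times U_p$, add a vertex adjacent to exactly its members. Deleting $S_j=\bigcup_{i\ne j}U_i$ leaves a forest. Suppose that $|F\setminus S_j|\le(1/p-\gamma)|S_j|$ for all $j$ and some fixed $\gamma>0$. Then each $U_j$ has at least $p\gamma s$ vertices outside $F$, and $F$ contains fewer than $s$ of the added vertices. So $\Omega(s^{p+1})$ added vertices survive with distinct neighborhoods. Thus every loss below $1/p$ raises the exponent of this count to at least $p+1$, matching Lemma~\ref{lem:number}.

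\item Is there a uniform scheme when $\cF$ contains no planar graph? Lemma~\ref{lem:forcing} only uses that the minors of $G-S$ are sparse, so it extends to every proper minor-closed class. Phases~1 and~3, however, rely on bounded treewidth.

\item How small can the hidden constants be? Ours are not explicit, since they depend on the number of types and on the sizes of the representatives. For \TWD\ it would be useful to replace Phase~3 by explicit reduction rules.
\end{enumerate}

\end{document}
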